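\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{Prop}{Proposition}
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lemma}[Prop]{Lemma}
\newcommand{\Z}{\mathbf Z}
\newcommand{\sm}{\smallsetminus}

\title[Powers groups and half-trees]
{Powers groups and half-trees: \\
a short proof of a theorem \\ of de la Harpe and Pr\'eaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Powers groups, C$^*$-simplicity, half-trees, amalgams,
HNN extensions, Baumslag-Solitar groups, $3$-manifold groups.}
\subjclass[2020]{22D25, 20E06, 20E08, 57K30}

\begin{document}

\begin{abstract}
De la Harpe and Pr\'eaux proved that many amalgams, HNN extensions,
Baumslag-Solitar groups and $3$-manifold groups are Powers groups,
as are their non-trivial subnormal subgroups.
We give a short proof of their theorem.
It uses neither the boundary of a tree nor hyperbolic automorphisms of trees.
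A single commutation argument, valid whenever the edge groups are abelian,
deals both with Baumslag-Solitar groups
and with $3$-manifolds containing an essential torus.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

This paper gives a new proof of the main theorem of \cite{HaPr--11}.
Its first part concerns groups which split over a subgroup,
and its second part concerns fundamental groups of compact $3$-manifolds.

The \emph{reduced C$^*$-algebra} of a group $\Gamma$ is the C$^*$-algebra
generated by the left-regular representation $\lambda$ on $\ell^2(\Gamma)$.
A group $\Gamma$ is
\begin{itemize}
\item[$\bullet$]
\emph{C$^*$-simple} if it is infinite and this algebra is simple;
\item[$\bullet$]
a \emph{Powers group} if $\Gamma\ne\{1\}$ and if,
given a finite set $F\subset\Gamma\sm\{1\}$ and $n\ge1$,
one can write $\Gamma=D\sqcup E$ in such a way that
$fD\cap D=\emptyset$ for all $f\in F$ and
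$E$ has $n$ pairwise disjoint translates $\gamma_1E,\dots,\gamma_nE$;
\item[$\bullet$]
a \emph{strongly Powers group} if $\Gamma$ and all its non-trivial
subnormal subgroups are Powers groups.
\end{itemize}
The following implication is classical \cite{Powe--75,Harp--85};
we recall its proof in Section \ref{sPowers}.

\begin{Prop}[\textbf{Powers}]\label{Powers}
Every Powers group is C$^*$-simple.
\end{Prop}

In the other direction, a group with a non-trivial amenable normal subgroup
is never C$^*$-simple; see \cite{PaSa--79} or \cite[Proposition 3]{Harp--07}.

The theorem involves four families of groups.

(i) For an amalgam $A\ast_CB$, put $C_0=C$ and
\[
C_{k+1}=\bigcap_{g\in A\cup B}g^{-1}C_kg .
\]

(ii) For an HNN extension
$HNN(G,H,\theta)=\langle G,\tau\mid\tau^{-1}h\tau=\theta(h),\ h\in H\rangle$,
put $H_0=H$ and
\[
H_{k+1}=L_k\cap\tau L_k\tau^{-1},\qquad\text{where}\quad
L_k=\bigcap_{g\in G}g\,(H_k\cap\tau^{-1}H_k\tau)\,g^{-1}.
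\]

(iii) For non-zero integers $m,n$, put
$BS(m,n)=\langle\tau,b\mid\tau^{-1}b^m\tau=b^n\rangle$.

(iv) For a compact $3$-manifold $M$, let $\widehat M$ be the result of capping
each boundary sphere with a ball; this does not change the fundamental group.

\begin{Thm}[\textbf{de la Harpe and Pr\'eaux}]\label{Main}
(i) If $[A:C]\ge3$, $[B:C]\ge2$, and some $C_k$ is trivial,
then $A\ast_CB$ is a strongly Powers group.

(ii) If $H\ne G$, $\theta(H)\ne G$, and some $H_k$ is trivial,
then $HNN(G,H,\theta)$ is a strongly Powers group.

(iii) If $|m|,|n|\ge2$ and $|m|\ne|n|$, then $BS(m,n)$ is a strongly Powers group.
In all other cases it is not C$^*$-simple.

(iv) Let $M$ be a compact connected orientable $3$-manifold.
The group $\pi_1(M)$ is not C$^*$-simple when $\widehat M$ is a Seifert manifold
or has a Sol-manifold as its interior.
In all other cases it is a strongly Powers group.
In particular, the group of a torus knot is not C$^*$-simple,
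and that of any other tame knot in $\mathbf S^3$ is a strongly Powers group.
\end{Thm}

No countability is assumed in (i) and (ii), and the trivial knot counts as a torus knot.
We have made explicit two conventions which the statement in \cite{HaPr--11} also needs.
First, $mn\ne0$: the group $BS(0,2)=\Z\ast(\Z/2\Z)$ is a Powers group.
Second, the Sol condition bears on $\widehat M$ rather than on $M$:
removing a ball from a closed Sol-manifold leaves its group unchanged.

\vskip.2cm

The \textbf{first part} consists of Sections \ref{sPowers} to \ref{sExamples}.
Its main result is Proposition \ref{Tree}, which gives Claims (i) to (iii).
The \textbf{second part}, Sections \ref{sCases} and \ref{sReduction},
deduces Claim (iv) from the same proposition and from standard theorems on
$3$-manifolds, all of which are also used in \cite{HaPr--11}.

\vskip.2cm

Let us compare this with earlier proofs.
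In \cite{HaPr--11}, the Powers property comes from the boundary of the Bass-Serre tree,
by way of transverse hyperbolic elements, minimality and Baire's theorem.
Ivanov and Omland \cite{IvOm--17} shortened the proof of (i),
weakened its hypothesis and removed countability.
They also pointed out that subnormal subgroups need no separate treatment,
because of a result of Kim \cite{Kim--90}, which is our Lemma \ref{Kim}.
HNN extensions and general actions on trees are treated in \cite{BrIO--20}.
These proofs still depend on boundary dynamics, directly or through \cite{Harp--85}.
Here, Lemma \ref{Two} reduces the Powers property to finding
one set and one group element, and we find both by looking at the edges around a vertex.

The larger saving is in (iii) and (iv).
C$^*$-simplicity in (iii) is due to Ivanov \cite{Ivan--11};
see \cite{BMPST--17,MaWY--25} for generalised Baumslag-Solitar groups.
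In \cite{HaPr--11}, Claim (iii) requires a study of the rays fixed by powers of $b$.
Claim (iv) requires an analysis of $C_2$ or $H_2$ according to the type of the pieces
cut out by a torus, and a theorem on Baumslag-Solitar relations in $3$-manifold groups.
Another route to C$^*$-simplicity in (iv) goes through
acylindrical hyperbolicity \cite{WiZa--10,MiOs--15,DaGO--17};
it uses the JSJ decomposition, and it does not apply to (iii).
We replace these arguments by the few lines which prove Proposition \ref{Tree}.c.

The underlying ideas have precedents.
Moving the complement of a set into that set is Glasner's extreme proximality
\cite{Glas--74}.
Pointwise stabilisers of half-trees are central in \cite{LeBo--17,LeMB--18},
and the statement of Proposition \ref{Tree}.a is known \cite{HaPr--11,IvOm--17,BrIO--20}.
Producing non-commuting elements by displacing a support is a standard device
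for permutation groups; see for example \cite{Aber--05,LeMB--18},
and \cite{Ryba--26} for related recent work on mixed identities.

\section{\textbf{Two lemmas on Powers groups, and a reminder}}\label{sPowers}

The first lemma says that the condition $fD\cap D=\emptyset$
can itself be used to produce disjoint translates.

\begin{Lemma}\label{Two}
Let an infinite group $\Gamma$ act on a non-empty set $\Omega$.
Assume that, for every finite set $F\subset\Gamma\sm\{1\}$,
there are $U\subset\Omega$ and $g\in\Gamma$ with
\[
fU\cap U=\emptyset\quad\text{for all }f\in F,
\qquad\text{and}\qquad g(\Omega\sm U)\subset U .
\]
Then $\Gamma$ is a Powers group.
\end{Lemma}

\begin{proof}
Given $F$ and $n$, choose distinct elements $a_1,\dots,a_n\in\Gamma$,
add to $F$ the elements $a_j^{-1}a_k$ with $j\ne k$,
and take the corresponding $U$ and $g$.
The sets $a_jU$ are pairwise disjoint, hence so are the sets $a_jg(\Omega\sm U)$.
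Fix $\omega\in\Omega$, and put
$D=\{\gamma\mid\gamma\omega\in U\}$, $E=\Gamma\sm D$ and $\gamma_j=a_jg$.
\end{proof}

The second lemma and its proof are from \cite[Theorem 1]{Kim--90};
we follow \cite[Section 2]{IvOm--17}.

\begin{Lemma}[\textbf{Kim}]\label{Kim}
Every Powers group is a strongly Powers group.
\end{Lemma}

\begin{proof}
By induction, it is enough to treat a normal subgroup $N\ne\{1\}$
of a Powers group $\Gamma$.
Let $F\subset N\sm\{1\}$ be finite; we may assume that it contains an element $f$.
Take $\Gamma=D\sqcup E$ and $\gamma_0,\dots,\gamma_n$ for $F$ and $n+1$.
After a left translation, $\gamma_0=1$.
For $j\ge1$ we have $\gamma_j^{-1}E\subset D$ and $fD\subset E$, so that
$\gamma_jf\gamma_j^{-1}E\subset\gamma_jE$.
Thus the sets $D\cap N$, $E\cap N$ and the elements $\gamma_jf\gamma_j^{-1}\in N$
are as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Powers}]
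The canonical trace is faithful,
so a non-zero ideal contains an element $a$ of trace $1$.
Choose a finite set $F\subset\Gamma\sm\{1\}$ and $x$ in the span of $\lambda(F)$
with $\|a-1-x\|<1/2$.
Take $D,E,\gamma_1,\dots,\gamma_n$ as in the definition,
and let $P$ be the projection onto $\ell^2(E)$.
Then $x=Px+(1-P)xP$.
The conjugates of $Px$ by the $\lambda(\gamma_j)$ have orthogonal ranges,
so their sum has norm at most $\sqrt n\,\|x\|$.
The same holds for the adjoint of $(1-P)xP$.
The average of the $n$ conjugates of $a$ is therefore within
$1/2+2\|x\|/\sqrt n$ of $1$, and is invertible for large $n$.
\end{proof}

\section{\textbf{On the half-trees of a Bass-Serre tree}}\label{sTrees}

We say that a splitting of a group $\Gamma$ is
\begin{itemize}
\item[$\bullet$]
\emph{admissible} if it is an amalgam with $[A:C]\ge3$ and $[B:C]\ge2$,
or an HNN extension with $H\ne G$ and $\theta(H)\ne G$.
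\end{itemize}
Throughout this section, $T$ is the Bass-Serre tree of an admissible splitting
\cite{Serr--77}, identified with its vertex set.
The group $\Gamma$ is infinite and transitive on unoriented edges.
Vertex stabilisers are conjugates of $A$, $B$ or $G$,
and edge stabilisers are conjugates of $C$ or $H$.
The degrees are $[A:C]$ and $[B:C]$, or $[G:H]+[G:\theta(H)]$.
Admissibility gives:
\begin{itemize}
\item[(T1)] if $v,w$ are adjacent, some element of $\Gamma$ fixes $w$ and moves $v$
(in particular, all degrees are at least $2$);
\item[(T2)] every edge has an endpoint of degree at least $3$.
\end{itemize}
We call
\begin{itemize}
\item[$\bullet$]
\emph{branch at $v$} a connected component of $T\sm\{v\}$,
and \emph{half-tree} a branch at some vertex.
\end{itemize}
For adjacent $v,w$, let $T(v,w)$ be the branch at $v$ containing $w$;
its complement is $T(w,v)$.
To \emph{fix} a set will always mean to fix it pointwise.

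\begin{Lemma}\label{Flip}
Every half-tree contains a translate of every half-tree.
\end{Lemma}

\begin{proof}
Consider $U=T(v,w)$.
By transitivity on edges, every half-tree is a translate of $U$ or of $T(w,v)$.
If $g$ fixes $w$ and moves $v$, then $gT(w,v)=T(w,gv)\subset U$.
\end{proof}

\begin{Lemma}\label{Shrink}
If $f\in\Gamma$ fixes no half-tree, then every half-tree $U$
contains a half-tree $V$ with $fV\cap V=\emptyset$.
\end{Lemma}

\begin{proof}
Write $U=T(v,w)$.
The set $U\sm\{w\}$ contains a half-tree, hence a vertex moved by $f$.
If this vertex has degree $2$, then $f$ also moves one of its two neighbours.
So, by (T2), $f$ moves a vertex $x\in U$ of degree at least $3$.

Let $W$ be a branch at $x$ containing neither $fx$ nor $f^{-1}x$.
The connected set $fW\cup\{fx\}$ avoids $x$.
It therefore lies in a branch $W'$ at $x$, and $W'\ne W$ since $fx\in W'$.
Thus $fW\cap W=\emptyset$, and also $f(fW)\cap fW=\emptyset$.
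The connected set $T\sm U$ lies in a single branch at $x$,
so $U$ contains $W$ or $W'$.
Take $V=W$ or $V=fW$ accordingly.
\end{proof}

\begin{Prop}\label{Tree}
A group $\Gamma$ with an admissible splitting is a strongly Powers group
under each of the following conditions:
\begin{itemize}
\item[(a)] no element other than $1$ fixes a half-tree;
\item[(b)] some bounded subset of $T$ is fixed by no element other than $1$;
\item[(c)] the action on $T$ is faithful and the edge stabilisers are abelian.
\end{itemize}
\end{Prop}

\begin{proof}
(a) Let $F\subset\Gamma\sm\{1\}$ be finite.
Applying Lemma \ref{Shrink} to its elements in turn,
we obtain a half-tree $U$ with $fU\cap U=\emptyset$ for all $f\in F$.
By Lemma \ref{Flip}, $U$ contains a translate of $T\sm U$.
Lemmas \ref{Two} and \ref{Kim} apply.

(b) A bounded set lies in a half-tree.
By Lemma \ref{Flip}, it has a translate in every half-tree, so (a) holds.

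(c) We check (a) again. Suppose that $f\ne1$ fixes a half-tree $X$.
By faithfulness, there are adjacent vertices $v,w$ with $fv=v$ and $fw\ne w$.
Then $Y=T(v,w)$ satisfies $fY\cap Y=\emptyset$, and so is disjoint from $X$.
By Lemma \ref{Flip}, there is $\gamma$ with $\gamma(T\sm X)\subset Y$.
The vertices moved by $h=\gamma f\gamma^{-1}$ form a non-empty subset $Z$ of $Y$.
Now $f$ and $h$ both fix $X$, which contains an edge, so they commute.
Hence $fZ=Z$, contradicting $fY\cap Y=\emptyset$.
\end{proof}

\section{\textbf{Amalgams, HNN extensions, and Baumslag-Solitar groups}}
\label{sExamples}

\noindent\textbf{Proof of Claims (i) and (ii) of Theorem \ref{Main}.}
The splittings are admissible.
Call a subgroup of $\Gamma$ \emph{open} if it contains the pointwise stabiliser
of a bounded subset of $T$.
Edge stabilisers are open, and so are conjugates and finite intersections
of open subgroups.
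If $L$ is open and $\Gamma_v$ is the stabiliser of a vertex $v$,
then $\bigcap_{g\in\Gamma_v}gLg^{-1}$ is open,
because $L$ contains the pointwise stabiliser of a ball centred at $v$,
which is normalised by $\Gamma_v$.
By induction, all the groups $C_k$, respectively $H_k$, are open.
If one of them is trivial, Proposition \ref{Tree}.b applies.
\hfill$\square$

\vskip.2cm

\noindent\textbf{Proof of Claim (iii) of Theorem \ref{Main}.}
If $|m|=1$ or $|n|=1$, the group is solvable.
If $|m|=|n|$, the infinite cyclic subgroup $\langle b^m\rangle$ is normal.
In neither case is the group C$^*$-simple.

Otherwise, $BS(m,n)$ is an admissible HNN extension of $\langle b\rangle$
with edge group $\langle b^m\rangle$.
The kernel of its action on $T$ is a normal subgroup $\langle b^{mj}\rangle$,
for some $j\in\Z$.
Conjugation by $\tau$ sends the generator $b^{mj}$ to $b^{nj}$,
so $|mj|=|nj|$ and $j=0$.
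Proposition \ref{Tree}.c applies.
\hfill$\square$

\vskip.4cm
\begin{center}
\textbf{Second part: groups of compact $3$-manifolds}
\end{center}

Since we may replace $M$ by $\widehat M$, a \emph{manifold} means from now on
a compact connected orientable $3$-manifold with no sphere in its boundary.

\section{\textbf{Two particular cases of Theorem \ref{Main}.iv}}\label{sCases}

Our terminology is that of \cite{Hemp--76,Scot--83}.
In particular, a manifold is \emph{irreducible} if every embedded sphere bounds a ball,
and an embedded torus is \emph{essential} if it is $\pi_1$-injective
and not parallel to a boundary component.
We quote the following results on a manifold $M$.
The first two are geometrisation statements; the others predate Perelman's work.

\begin{itemize}
\item[(M1)]
If $\pi_1(M)$ has order $1$ or $2$, then $M$ is the sphere $\mathbf S^3$
or the projective space $\mathbf P^3$, respectively
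(Perelman; see \cite{BBBMP--10}).

\item[(M2)]
If $M$ is irreducible, is not Seifert, and has no essential torus,
then its interior has a complete hyperbolic metric, possibly of infinite volume.
This combines the torus theorem \cite{JaSh--79,Scot--80}
with the theorems of Thurston \cite[Theorem 2.3]{Thur--82}
and Perelman \cite{BBBMP--10}.

\item[(M3)]
If $S$ is a boundary torus and $\pi_1(S)\to\pi_1(M)$ is an isomorphism,
then $M$ is $S\times[0,1]$; see \cite[Theorem 10.2]{Hemp--76} and (M1).

\item[(M4)]
Let $M$ be irreducible, with non-empty boundary or with an essential torus.
If $\pi_1(M)$ has an infinite cyclic normal subgroup,
then $M$ is Seifert \cite[Theorem II.6.4]{JaSh--79}.

\item[(M5)]
If $M$ is irreducible and $\pi_1(M)$ has a normal subgroup $\Z^2$ of infinite index,
then $M$ or a double cover of $M$ is a torus bundle over the circle
\cite[Theorem 11.1]{Hemp--76}.
Such an $M$ is a Seifert manifold or a closed Sol-manifold;
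see \cite[Theorems 5.3 and 5.5]{Scot--83} and \cite[Theorem II.6.3]{JaSh--79}.
\end{itemize}

\begin{Prop}\label{Cases}
Let $M$ be an irreducible manifold which is neither a Seifert manifold
nor a closed Sol-manifold. Assume that
\begin{itemize}
\item[(i)] $M$ contains an essential torus, or
\item[(ii)] the interior of $M$ has a complete hyperbolic metric.
\end{itemize}
Then $\Gamma=\pi_1(M)$ is a strongly Powers group.
\end{Prop}

\begin{proof}
(i) Cutting along an essential torus $S$ splits $\Gamma$ over
$\pi_1(S)\approx\Z^2$, as an amalgam or an HNN extension.
If one of the two copies of $S$ carries the whole fundamental group of its piece,
this piece is a product by (M3).
As $S$ is not boundary parallel, the other end of the product is the second copy of $S$,
and $\Gamma=\pi_1(S)\rtimes\Z$.
The only other way for the splitting not to be admissible
is to be an amalgam with both indices equal to $2$.
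So $\pi_1(S)$ always has infinite index,
and it is normal unless the splitting is admissible.

Let $K\subset\pi_1(S)$ be the kernel of the action on the Bass-Serre tree.
By (M4) and (M5), $K$ is isomorphic to neither $\Z$ nor $\Z^2$.
Hence $K=\{1\}$.
In particular $\pi_1(S)$ is not normal, the splitting is admissible,
and Proposition \ref{Tree}.c applies.

\vskip.1cm

(ii) Here $\Gamma$ is a torsion-free discrete subgroup of $PSL_2(\mathbf C)$,
acting on the Riemann sphere $\Omega$.
Such a group either is free abelian of rank at most $2$ and not cocompact,
or contains two loxodromic elements $s,t$ with no common fixed point
\cite[Section 5.1]{Bear--83}.
In the first case $M$ would be Seifert, by (M1) or (M4).
So we are in the second case, and we check the hypothesis of Lemma \ref{Two}.

Let $F\subset\Gamma\sm\{1\}$ be finite.
Each element of $F$ fixes at most two points of $\Omega$.
After conjugating $t$ by a power of $s$, we may therefore assume that
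no element of $F$ fixes the attracting point of $t$.
This point has an open neighbourhood $U$ with $fU\cap U=\emptyset$ for all $f\in F$.
For large $k$, both fixed points of $t^kst^{-k}$ lie in $U$,
and a high power of this element maps $\Omega\sm U$ into $U$.
Lemmas \ref{Two} and \ref{Kim} apply.
\end{proof}

\section{\textbf{From Proposition \ref{Cases} to the general case}}\label{sReduction}

\noindent\textbf{Proof of Claim (iv) of Theorem \ref{Main}.}
The group of a Seifert manifold is finite or has an infinite cyclic normal subgroup
\cite[Lemma 3.2]{Scot--83}.
The group of a Sol-manifold is virtually solvable,
as is the whole isometry group of Sol \cite[Section 4]{Scot--83}.
None of these groups is C$^*$-simple.

Suppose now that $M$ is neither a Seifert manifold nor a closed Sol-manifold.
If $M$ is irreducible, then $\pi_1(M)$ is a strongly Powers group
by (M2) and Proposition \ref{Cases}.
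If not, since $\mathbf S^1\times\mathbf S^2$ is Seifert,
$M$ is a connected sum of two manifolds $M_1,M_2$ different from $\mathbf S^3$
\cite[Lemma 3.13]{Hemp--76}.
By (M1), their groups are non-trivial.
They do not both have order $2$, by (M1) again,
because $\mathbf P^3\sharp\mathbf P^3$ is a circle bundle over $\mathbf P^2$
and hence is Seifert.
So Claim (i), with $C=\{1\}$, applies to $\pi_1(M)=\pi_1(M_1)\ast\pi_1(M_2)$.

Finally, the exterior of a tame knot is not closed,
and it is Seifert exactly when the knot is a torus knot;
see \cite{BuZi--66} and \cite[Proposition 4]{Budn--06}.
The statement on knots follows from the two paragraphs above.
\hfill$\square$

\end{document}
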